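\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\lcan}{\lambda_{\mathrm{can}}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Sphere packings and codisc radii]
{Sphere packings and codisc radii without neck stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of Zehmisch's packing inequality for two
  symplectically embedded spheres. The Liouville flow extends each
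  sphere to a punctured ball, and a Hamiltonian isotopy moves the
  puncture out of the way. A relative form of the argument shows that
  the spherical and the ordinary relative Gromov radius of a Lagrangian
  torus agree. Furthermore, we derive his bounds on the codisc radius
  from a length-area inequality that rests on Stokes's theorem.
\end{abstract}

\subjclass[2020]{53D35, 53D12, 53C22}

\maketitle


\section{Introduction\label{intro}}

On $\R^{2n}=\C^n$ we use the symplectic form and the primitive
\[
\omega=\rmd\mathbf{x}\wedge\rmd\mathbf{y},
\qquad
\lambda_0=\tfrac12(\mathbf{x}\,\rmd\mathbf{y}-\mathbf{y}\,\rmd\mathbf{x}).
\]
Let $B_r$ be the open ball of radius $r$ about the origin and
$S_r=\partial B_r$. Gromov \cite[0.3.B]{grom85} discovered that a
symplectic embedding of $B_{r_1}\sqcup B_{r_2}$ into $B_R$ can exist
only if
\begin{equation}
  \label{twoballs}
  r_1^2+r_2^2\leq R^2.
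\end{equation}
By a {\bf symplectic embedding of the sphere} $S_r$ we mean a symplectic
embedding $\varphi$ of some neighbourhood of $S_r$ into $\R^{2n}$. The
hypersurface $\varphi(S_r)$ is the boundary of a unique compact domain,
which we call its {\bf filling}. Answering a question of Ziltener,
Zehmisch \cite[Theorem 1.1]{zeh13} extended \eqref{twoballs} to spheres.

\begin{thm}
  \label{packing}
  Let $n\geq2$. If there is a symplectic embedding of
  $S_{r_1}\sqcup S_{r_2}$ into $B_R$ for which the two fillings have
  disjoint interiors, then $r_1^2+r_2^2<R^2$.
\end{thm}

The difficulty is that the fillings are not given as symplectic balls.
For $n=2$ they are balls by another theorem of Gromov
\cite[0.3.C]{grom85}. For $n\geq3$ the only earlier proof known to us is
the one in \cite{zeh13}. It perturbs the hypersurfaces to make their
Reeb flows non-degenerate, stretches the neck along them, applies the
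compactness theorem of \cite{howyze03} to a sequence of holomorphic
spheres, and estimates the periods of the asymptotic Reeb orbits. The
related non-squeezing theorem for one sphere was obtained in
\cite{geizeh12,swozil12}.

We show in Section \ref{pack} that there is no need to identify the
fillings. The filling of $\varphi(S_r)$ contains a symplectic copy of
$B_r\setminus\{0\}$, and $B_r\setminus\{0\}$ contains a symplectic copy
of each smaller ball. Both facts are proved by integrating a vector
field. Thus every packing by spheres produces a packing by balls, and
Theorem \ref{packing} follows from \eqref{twoballs}.

The remaining three theorems in the introduction of \cite{zeh13} can be
freed from neck stretching as well. For a closed Riemannian manifold
$(L,g)$ let $\inf(g)$ be the least length of a non-constant closed
geodesic. The {\bf codisc bundle} $D_r^*L\subset T^*L$ consists of the
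covectors of norm less than $r$ and carries the symplectic form
$\rmd\lcan$, where $\lcan=p\,\rmd q$. If $L$ is a Lagrangian submanifold
of a symplectic manifold $V$, we call $r$ a {\bf codisc radius} of
$(L,g)$ if some symplectic embedding $D_r^*L\rightarrow V$ takes the
zero section onto $L$.

\begin{thm}[{\cite[Theorem 1.2]{zeh13}}]
  \label{volume}
  For each $n$ there is a constant $\rho_n>0$ with the following
  property. If $L\subset\R^{2n}$ is a closed Lagrangian submanifold with
  the induced metric $g$, and $r$ is a codisc radius of $(L,g)$, then
  \[
  r^n\leq\rho_n\frac{\vol(L)^2}{\inf(g)^n}.
  \]
\end{thm}

The {\bf codisc radius capacity} $c_D(U)$ of a subset $U\subset V$ is
the supremum of the numbers $r\inf(g)$, where $L\subset U$ is a closed
Lagrangian submanifold, $g$ is any metric on $L$, and $r$ is a codisc
radius of $(L,g)$. The codisc bundle itself may leave $U$. A
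{\bf special capacity} is a $[0,\infty]$-valued function on subsets that
is monotone under inclusions, is invariant under ambient
symplectomorphisms, scales linearly with the symplectic form, is
positive on $B=B_1$, and is finite on $Z=\{|z_1|<1\}\subset\C^n$.

\begin{thm}[{\cite[Theorem 1.3]{zeh13}}]
  \label{capacity}
  The function $c_D$ is a special capacity. With
  $P=\{|z_1|<1,\ldots,|z_n|<1\}$ one has
  \[
  c_D(P)=c_D(Z)=\pi
  \qquad\text{and}\qquad
  c_D(B)\geq\frac{\pi}{n}.
  \]
\end{thm}

Both theorems are proved in Section \ref{size}. Like \cite{zeh13} we use
results of Chekanov \cite{chek98} and Viterbo \cite{vit00}. The bubbling
analysis of \cite{zeh13} is replaced by an estimate for a single
holomorphic disc.

Finally, a symplectic embedding $\varphi\co U\rightarrow\R^{2n}$ of an
open set $U\subset\C^n$ is {\bf relative to} a Lagrangian submanifold
$L$ if $\varphi^{-1}(L)=U\cap\R^n$. The {\bf relative Gromov radius}
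$c_B(L)$ is the supremum of $\pi r^2$ over relative embeddings of $B_r$.
Using neighbourhoods of $S_r$ in place of $B_r$ one obtains the
{\bf relative spherical Gromov radius} $s(L)$. According to
\cite[Theorem 1.4]{zeh13}, $s(L)$ is finite for monotone tori. In
Section \ref{relative} we sharpen this.

\begin{thm}
  \label{tori}
  Let $n\geq2$. Every Lagrangian torus $L\subset\R^{2n}$ satisfies
  $s(L)=c_B(L)$. In particular, $s(L)$ is finite.
\end{thm}


\section{From spheres to balls\label{pack}}

This section contains the entire proof of Theorem \ref{packing}.
Throughout, $n\geq2$.


\subsection{Following the Liouville flow\label{flow}}

Let $\varphi$ be a symplectic embedding of $S_r$ with image
$M=\varphi(S_r)$ and filling $W$. We call a primitive $\lambda$ of
$\omega$ on $\R^{2n}$ {\bf adapted} if it equals $\varphi_*\lambda_0$
near $M$ and $\lambda_0$ outside a compact set. Adapted primitives
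exist. Indeed, $M$ is simply connected, so that
$\varphi_*\lambda_0-\lambda_0=\rmd f$ on a tubular neighbourhood of $M$.
Take $\lambda=\lambda_0+\rmd(\chi f)$, where $\chi$ has compact support
in that neighbourhood and equals $1$ near $M$.

\begin{lem}
  \label{extend}
  There is a symplectic embedding
  $\Phi\co\R^{2n}\setminus\{0\}\rightarrow\R^{2n}$ that agrees with
  $\varphi$ near $S_r$ and maps $B_r\setminus\{0\}$ into $\Int W$.
\end{lem}

\begin{proof}
  Choose an adapted primitive $\lambda$ and define the vector field $Y$
  by $i_Y\omega=\lambda$. Outside a compact set $Y$ is the radial field
  $Y_0(z)=z/2$, so its flow $\psi_t$ exists for all $t\in\R$. Cartan's
  formula gives $\psi_t^*\omega=\rme^t\omega$.

  Near $M$ we have $Y=\varphi_*Y_0$. Hence $Y$ is transverse to the
  connected hypersurface $M$. If it pointed into $W$, then $\psi_1$
  would map $W$ into itself while multiplying its volume by $\rme^n$.
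  So $Y$ points out of $W$, and
  \begin{equation}
    \label{inward}
    \psi_t(W)\subset\Int W\qquad\text{for all $t<0$}.
  \end{equation}
  Define
  \begin{equation}
    \label{formula}
    \Phi(\rme^{t/2}z)=\psi_t\big(\varphi(z)\big),
    \qquad z\in S_r,\quad t\in\R.
  \end{equation}
  By \eqref{inward} no flow line returns to $M$, so $\Phi$ is injective.
  Also by \eqref{inward}, it maps $B_r\setminus\{0\}$ into $\Int W$.
  Because $\varphi$ carries $Y_0$ to $Y$ near $S_r$, we have
  $\Phi=\varphi$ there. Therefore, for each fixed $t$,
  \[
  \Phi(w)=\psi_t\big(\varphi(\rme^{-t/2}w)\big)
  \qquad\text{for all $w$ near $\rme^{t/2}S_r$}.
  \]
  The three maps composed on the right multiply $\omega$ by $\rme^t$,
  $1$, and $\rme^{-t}$. Hence $\Phi$ is symplectic.
\end{proof}


\subsection{Moving the puncture\label{puncture}}

Hamiltonian vector fields are defined by $i_{X_H}\omega=-\rmd H$. The
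last assertion of the next lemma is needed only in
Section \ref{relative}.

\begin{lem}
  \label{move}
  For each $b\in B_r$ there is a symplectomorphism $h$ of $\R^{2n}$ with
  compact support in $B_r$ and $h(b)=0$. In particular,
  \[
  h\big(B_{|b|}\big)\subset B_r\setminus\{0\}.
  \]
  If $b\in\R^n$, one can arrange that $h(\R^n)=\R^n$.
\end{lem}

\begin{proof}
  Let $\chi$ have compact support in $B_r$ and equal $1$ near the
  segment from $b$ to $0$. Put $H(z)=\chi(z)\,\omega(b,z)$. Along the
  segment $X_H=-b$, so the time-$1$-map $h$ sends $b$ to $0$. For real
  $b$ the function $H$ vanishes on the Lagrangian subspace $\R^n$, so
  $X_H$ is tangent to $\R^n$.
\end{proof}


\subsection{Proof of Theorem \ref{packing}\label{proofpacking}}

The fillings $W_1$ and $W_2$ have disjoint interiors and disjoint
boundaries. Being the closures of their interiors, they are disjoint.
They lie in $B_R$, because $\R^{2n}\setminus B_R$ is connected, is
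unbounded, and misses both spheres. Choose disjoint open sets $U_j$ with
$W_j\subset U_j\subset B_R$, $j=1,2$.

Let $\Phi_j$ be the embeddings from Lemma \ref{extend}. The open set
$\Phi_j^{-1}(U_j)$ contains $B_{r_j}\setminus\{0\}$ and the compact set
$S_{r_j}$. For small $\varepsilon>0$ it therefore contains
$B_{r_j+2\varepsilon}\setminus\{0\}$. With Lemma \ref{move} we obtain
symplectic embeddings
\[
B_{r_j+\varepsilon}
\xrightarrow{\;h_j\;}
B_{r_j+2\varepsilon}\setminus\{0\}
\xrightarrow{\;\Phi_j\;}
U_j.
\]
Now \eqref{twoballs} gives
\[
r_1^2+r_2^2<(r_1+\varepsilon)^2+(r_2+\varepsilon)^2\leq R^2,
\]
as claimed.\qed

\begin{rem}
  The proof in \cite{zeh13} starts from the following fact
  \cite[0.2.B]{grom85}: for each compatible almost complex structure $J$
  on $\C P^n$, any two points lie on a $J$-holomorphic sphere in the
  class of a line. We recall how directly \eqref{twoballs} follows from
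  the same fact. View $B_R$ as the complement of a hyperplane in
  $\C P^n$, where lines have area $\pi R^2$. Given two disjoint
  symplectic balls and radii $s_j<r_j$, choose $J$ to be standard on the
  concentric balls of radii $s_j$. A holomorphic sphere through the two
  centres has area at least $\pi s_j^2$ in the $j$-th ball, by Lelong's
  inequality. So $s_1^2+s_2^2\leq R^2$.
\end{rem}

\begin{rem}
  The two lemmas are familiar. Lemma \ref{extend} is the usual embedding
  of a symplectization by the Liouville flow, cf.\ \cite{cieleli12} and
  \cite[Section 2.2 and Remark 2.3]{zeh13}. That $Y$ points outwards is
  noted in \cite[Section 2]{zehzil13}. Lemma \ref{move} is the standard
  proof that Hamiltonian diffeomorphisms act transitively; for the
  effect of deleting larger sets from a ball see \cite{ssvz24}. What we
  add is their combination, which we have not seen in the literature.
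\end{rem}


\subsection{Any number of spheres\label{many}}

Up to its last line, Section \ref{proofpacking} applies to $k$ spheres.
So $S_{r_1}\sqcup\ldots\sqcup S_{r_k}$ embeds symplectically into $B_R$
with disjoint fillings if and only if
$B_{r_1+\varepsilon}\sqcup\ldots\sqcup B_{r_k+\varepsilon}$ embeds
symplectically into $B_R$ for some $\varepsilon>0$. On the other hand,
the argument uses that the symplectization of $S_r$ is
$\R^{2n}\setminus\{0\}$. It does not give the estimate for Reeb periods
on arbitrary hypersurfaces of restricted contact type in
\cite[Theorem 2.1]{zeh13}.


\section{Bounds on the codisc radius\label{size}}

We turn to Theorems \ref{volume} and \ref{capacity}. Here $n\geq1$.


\subsection{The length-area inequality\label{lengtharea}}

Let $(L,g)$ be a closed Riemannian manifold, and identify covectors with
vectors. By means of the Levi-Civita connection we write a tangent
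vector to $T^*L$ at $(q,p)$ as $v=(\xi,\eta)\in T_qL\oplus T_qL$, with
horizontal part $\xi$ and vertical part $\eta$. Then
\[
\lcan(v)=\langle p,\xi\rangle,
\qquad
\rmd\lcan(v,v')=\langle\eta,\xi'\rangle-\langle\eta',\xi\rangle.
\]
The {\bf Sasaki structure} $J_g(\xi,\eta)=(\eta,-\xi)$ is compatible
with $\rmd\lcan$, and the associated metric is
$|v|^2=|\xi|^2+|\eta|^2$. Put $\nu(q,p)=|p|$. Away from the zero section
we have $\rmd\nu(v)=\langle e,\eta\rangle$, where $e=p/|p|$. Hence
$|\rmd\nu|\leq1$ and
\begin{equation}
  \label{positive}
  \rmd\Big(\frac{\lcan}{\nu}\Big)(v,J_gv)
  =\frac{|\xi|^2+|\eta|^2-\langle e,\xi\rangle^2-\langle e,\eta\rangle^2}{\nu}
  \geq0.
\end{equation}
Let $\D\subset\C$ be the closed unit disc.

\begin{prop}
  \label{reverse}
  Let $(V,\omega)$ be a symplectic manifold that contains
  $(D_r^*L,\rmd\lcan)$ as an open subset, and let $J$ be a compatible
  almost complex structure on $V$ that equals $J_g$ on $D_r^*L$. Then
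  every smooth $J$-holomorphic map
  $u\co(\D,\partial\D)\rightarrow(V,L)$ satisfies
  \[
  r\length_g(u|_{\partial\D})\leq\int_{\D}u^*\omega.
  \]
\end{prop}

\begin{proof}
  For $0<t<r$ put
  \[
  \Sigma_t=u^{-1}\big(\{\nu\leq t\}\big),
  \qquad
  a(t)=\int_{\Sigma_t}u^*\omega.
  \]
  If $t$ is a regular value of $\nu\circ u$, then $\Sigma_t$ is a
  compact surface bounded by $\partial\D$ and
  $\Gamma_t=\{\nu\circ u=t\}$. Since $\lcan$ vanishes along $L$,
  Stokes's theorem gives
  \[
  \frac{a(t)}{t}=\int_{\Gamma_t}u^*\Big(\frac{\lcan}{\nu}\Big).
  \]
  For regular values $s<t$ a second application, together with
  \eqref{positive}, shows
  \begin{equation}
    \label{monotone}
    \frac{a(t)}{t}-\frac{a(s)}{s}
    =\int_{\Sigma_t\setminus\Sigma_s}u^*\rmd\Big(\frac{\lcan}{\nu}\Big)
    \geq0.
  \end{equation}

  It remains to estimate $a(s)/s$ for small $s$. Near $\partial\D$ write
  $z=\rme^{\rmi(\theta+\rmi y)}$, $y\geq0$. In these coordinates
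  $|u_y|=|u_\theta|$ and
  $u^*\omega=|u_\theta|^2\,\rmd\theta\wedge\rmd y$. Let
  $c(\theta)=|u_\theta(\theta,0)|$ be the speed of the boundary loop,
  and fix $\varepsilon>0$. On a sufficiently thin collar
  $\{y\leq\delta\}$ the map $u$ takes values in $D_r^*L$ and
  $|u_y|\leq c(\theta)+\varepsilon$. As $|\rmd\nu|\leq1$, we have
  $\nu\circ u\leq(c(\theta)+\varepsilon)y$ on this collar. For small $s$
  it follows that $\Sigma_s$ contains the region
  $\{y\leq s/(c(\theta)+\varepsilon)\}$. Thus
  \[
  \frac{a(s)}{s}
  \geq\int_0^{2\pi}\frac1s\int_0^{s/(c(\theta)+\varepsilon)}
  |u_\theta|^2\,\rmd y\,\rmd\theta
  \;\longrightarrow\;
  \int_0^{2\pi}\frac{c^2}{c+\varepsilon}\,\rmd\theta
  \qquad\text{as $s\rightarrow0$}.
  \]
  Since $c^2/(c+\varepsilon)\geq c-\varepsilon$ and $\varepsilon$ was
  arbitrary, $\liminf_{s\rightarrow0}a(s)/s$ is at least the length of
  the boundary loop. Regular values are dense by Sard's theorem. So
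  \eqref{monotone} yields
  \[
  t\length_g(u|_{\partial\D})\leq a(t)\leq\int_{\D}u^*\omega
  \]
  for each regular value $t$, and we may let $t$ tend to $r$.
\end{proof}

\begin{rem}
  Inequalities of this kind, for general $J$ and with a constant
  depending on the geometry, are due to Groman and Solomon
  \cite{grosol14}. The monotonicity argument follows Duval's proof
  \cite{duval16} of their result. Length estimates for holomorphic
  curves in cotangent bundles also appear in \cite{celn17,cielat09}. The
  point here is that for $J_g$ the monotonicity holds on the whole
  codisc bundle, so that the constant is exactly $r$.
\end{rem}


\subsection{Proof of Theorem \ref{volume}\label{proofvolume}}

Let $L\subset\R^{2n}$ be a closed Lagrangian submanifold. Its
{\bf displacement energy} $d(L)<\infty$ is the infimum of
$\int_0^1(\max H_t-\min H_t)\,\rmd t$ over all compactly supported
Hamiltonians whose time-$1$-map moves $L$ off itself. Chekanov's theorem
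\cite{chek98} says the following. If $J$ is a compatible almost complex
structure that is standard outside a compact set, then non-constant
$J$-holomorphic discs with boundary on $L$ exist, and the infimum of
their areas is at most $d(L)$.

We claim that for every metric $g$ on $L$ and every codisc radius $r$ of
$(L,g)$
\begin{equation}
  \label{energy}
  r\inf(g)\leq d(L).
\end{equation}
Identify $D_r^*L$ with its image; this changes $g$ at most by a
diffeomorphism of $L$. Given $r'<r$, choose $J$ as above with $J=J_g$ on
$D_{r'}^*L$. A non-constant $J$-holomorphic disc $u$ with boundary on
$L$ has
\[
\int_{\partial\D}u^*\lambda_0=\int_{\D}u^*\omega>0.
\]
As $\lambda_0$ restricts to a closed form on $L$, the loop
$u|_{\partial\D}$ is not contractible in $L$. A shortest loop in its
free homotopy class is a non-constant closed geodesic, so
$u|_{\partial\D}$ has length at least $\inf(g)$. By
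Proposition \ref{reverse} the area of $u$ is at least $r'\inf(g)$.
Chekanov's theorem gives $r'\inf(g)\leq d(L)$, and \eqref{energy}
follows.

Viterbo \cite{vit00} proved that $d(L)^n\leq\rho_n\vol(L)^2$, where the
volume is that of the induced metric and $\rho_n$ depends only on $n$.
Inserting \eqref{energy} proves the theorem.\qed


\subsection{Proof of Theorem \ref{capacity}\label{proofcapacity}}

Monotonicity and invariance are immediate from the definition. For
$a>0$, precomposition with $(q,p)\mapsto(q,p/a)$ is a bijection from
symplectic embeddings of $D_r^*L$ into $(V,\omega)$ to those of
$D_{ar}^*L$ into $(V,a\omega)$. So $c_D$ scales linearly.

A disc of radius less than $1$ in $\C$ can be displaced with energy less
than $\pi$, see \cite{hoze94}. Cutting off such a Hamiltonian in the
variables $z_2,\ldots,z_n$ shows that $d(L)\leq\pi$ for compact
$L\subset Z$. With \eqref{energy} we get
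\[
c_D(P)\leq c_D(Z)\leq\pi.
\]

For the lower bounds we use product tori, as in \cite{zeh13}. The flat
torus $T=\R^n/2\pi\Z^n$ has $\inf(g)=2\pi$. For $a>0$ the formula
\[
z_j=\sqrt{a+2p_j}\;\rme^{\rmi q_j},\qquad j=1,\ldots,n,
\]
defines a symplectic embedding of $D_{a/2}^*T$ into $\C^n$. So any set
containing the torus $\{|z_1|^2=\ldots=|z_n|^2=a\}$ has
$c_D\geq\pi a$. This torus lies in $P$ if $a<1$ and in $B$ if $a<1/n$.
Hence $c_D(P)\geq\pi$ and $c_D(B)\geq\pi/n$.\qed


\section{Relative spheres and relative balls\label{relative}}

To prove Theorem \ref{tori} we repeat the construction of
Section \ref{pack} with a Liouville vector field that is tangent to $L$
inside the filling. Cohomology is de Rham cohomology.


\subsection{The part of the torus inside the sphere\label{inside}}

Let $n\geq2$, let $L\subset\R^{2n}$ be a Lagrangian torus, and let
$\varphi$ be a symplectic embedding of $S_r$ relative to $L$, with
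filling $W$. Then $L$ meets $\partial W$ transversely in the
$(n-1)$-sphere $K=\varphi(S_r\cap\R^n)$. Put
\[
L_-=L\cap\Int W,\qquad L_+=L\setminus W.
\]

\begin{lem}
  \label{vanish}
  The compactly supported cohomology group $H^1_c(L_-)$ vanishes.
\end{lem}

\begin{proof}
  Consider the exact sequence
  \[
  H^0(L)\rightarrow H^0(K)\rightarrow H^1_c(L\setminus K)
  \rightarrow H^1(L)\rightarrow H^1(K).
  \]
  The first map is onto, since $K$ is connected. The last map is zero:
  for $n\geq3$ its target vanishes, and for $n=2$ the circle $K$ bounds
  the oriented surface $L_-\cup K$. Hence
  \begin{equation}
    \label{split}
    H^1(L)=H^1_c(L_-)\oplus H^1_c(L_+).
  \end{equation}
  Classes from different summands are represented by forms with disjoint
  supports, so their product is zero. On a torus two linearly
  independent classes of degree $1$ have non-zero product. Therefore one
  of the summands vanishes.

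  Suppose that $H^1_c(L_+)=0$. Take $\Phi$ from Lemma \ref{extend}, and
  take $h$ from Lemma \ref{move} for a point $b\in B_r\setminus\R^n$.
  The Lagrangian disc $\Delta=h(\overline{B_r}\cap\R^n)$ misses the
  origin and agrees with $\overline{B_r}\cap\R^n$ near $S_r$. So
  \[
  L'=\Phi(\Delta)\cup L_+
  \]
  is a closed embedded Lagrangian submanifold of $\R^{2n}$. The proof of
  \eqref{split} applies to $L'$ and gives $H^1(L')=0$, because $H^1_c$
  of an open $n$-disc vanishes for $n\geq2$. This contradicts Gromov's
  theorem \cite{grom85} that $\lambda_0$ is not exact on any closed
  Lagrangian submanifold of $\R^{2n}$.
\end{proof}


\subsection{Proof of Theorem \ref{tori}\label{prooftori}}

Restricting embeddings of balls shows $c_B(L)\leq s(L)$. For the
converse let $\varphi$ be as in Section \ref{inside}, and let $\lambda$
be an adapted primitive. The closed form $\lambda|_{TL}$ vanishes near
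$K$, since $\lambda_0$ restricts to zero on $\R^n$. By
Lemma \ref{vanish} its restriction to $L_-$ is the differential of a
compactly supported function. Extend that function to a function $F$ on
$\R^{2n}$ with compact support in $\Int W$. Then $\lambda-\rmd F$ is an
adapted primitive that restricts to zero on a neighbourhood of $L\cap W$
in $L$. As $L$ is Lagrangian, the corresponding vector field $Y$ is
tangent to $L$ on this neighbourhood.

Define $\Phi$ by \eqref{formula} using this vector field. A backward
flow line starting on $\partial W$ stays in $W$, so it is either
contained in $L$ or disjoint from $L$. Consequently, a point
$z\in B_r\setminus\{0\}$ satisfies $\Phi(z)\in L$ if and only if
$z\in\R^n$. Given $0<r'<r$, apply Lemma \ref{move} to a point $b\in\R^n$
with $|b|=r'$. Then $\Phi\circ h$ is a symplectic embedding of $B_{r'}$
relative to $L$. Hence $s(L)\leq c_B(L)$.

Finiteness of $c_B(L)$ is known. For monotone tori, the case treated in
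\cite{zeh13}, it follows from the work of Biran and Cornea
\cite[Theorem 1.2.2]{bircor09}. Borman and McLean
\cite[Theorem 1.1]{bormcl14} proved $c_B(L)\leq4d(L)$ for every closed
orientable Lagrangian submanifold of $\R^{2n}$ that admits a metric of
non-positive sectional curvature, and this covers all tori.\qed

\begin{rem}
  Some hypothesis on $L$ is needed for finiteness. Dimitroglou Rizell
  \cite{dimriz15} showed that Lagrangian submanifolds with an exact
  Lagrangian cap have $c_B(L)=\infty$. The case excluded at the end of
  the proof of Lemma \ref{vanish} is one in which $L_+$ would be such a
  cap.
\end{rem}


\end{document}
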